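\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ca}{\mathcal}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Limits of manifolds with boundary]
{Limits of manifolds with boundary: a short proof of the
infinitesimal structure theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Yamaguchi and Zhang on the
infinitesimal structure of limits of Riemannian manifolds with boundary.
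The hardest of them says that a single boundary point at which double
points accumulate carries a nontrivial isometric involution.
We derive it, by induction on scales, from the fact that a noncollapsed
Alexandrov space has no small involution.
We also recover their estimates for the Hausdorff dimensions of the
boundary singular sets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Degenerations of Riemannian manifolds with boundary have been approached
in several ways. Thin manifolds were treated by Gromov \cite{G} and by
Alexander and Bishop \cite{AB}. Compactness theorems under injectivity
radius bounds are due to Kodani \cite{Kod} and to Anderson, Katsuda,
Kurylev, Lassas and Taylor \cite{AKKLT}. Wong \cite{W} showed that
attaching a warped collar turns a manifold with boundary into an
Alexandrov space. With this tool, Yamaguchi and Zhang described the limits
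of manifolds whose inradii tend to zero \cite{YZ0}, and then the
infinitesimal \cite{YZ1} and the local \cite{YZ2} structure of general
limits. Our aim is a short proof of the main theorems of \cite{YZ1}.

Let $M_i$ be complete $n$-dimensional Riemannian manifolds with boundary
whose sectional curvatures and second fundamental forms satisfy
\begin{equation}\label{eq:curv}
 K_{M_i}\ge\kappa,\qquad K_{\pa M_i}\ge\nu,\qquad \Pi_{\pa M_i}\ge-\lambda .
\end{equation}
Suppose that $M_i$ converges to $N$ in the pointed Gromov--Hausdorff sense,
and that $\pa M_i$ converges to $N_0\subset N$. Collapse is allowed.
Theorems \ref{thm:alex}--\ref{thm:S2} below are due to Yamaguchi and Zhang,
and are numbered as in \cite{YZ1}. Our proofs of the first three need no
bound on the diameters or the inradii.

\medskip\noindent
{\bf Infinitesimal Alexandrov structure.}
Write $K(\Sigma)$ for the Euclidean cone over $\Sigma$, and
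$\Sigma^{\rm int}$ for $\Sigma$ with its intrinsic metric.

\begin{thm}\label{thm:alex}
There is an integer $m$ for which the following hold.
\begin{enumerate}
\item For every $x\in N$, the spaces $(\frac1rN,x)$ converge as $r\to0$ to a
cone $T_x(N)=K(\Sigma_x(N))$, where $\Sigma_x(N)$ is a compact Alexandrov
space with curvature $\ge1$ of dimension $m-1$ or $m-2$.
\item For every $x\in N_0$, the subset $N_0$ converges at the same time to
the cone $T_x(N_0)$ over a closed set $\Sigma_x(N_0)\subset\Sigma_x(N)$, and
$\Sigma_x(N_0)^{\rm int}$ is a compact Alexandrov space with curvature
$\ge1$ of dimension $m-2$.
\end{enumerate}
\end{thm}

In the language of \cite{YZ1}, $N$ is infinitesimally Alexandrov of rank at
most $1$, and $N_0$ is infinitesimally sub-Alexandrov of rank $0$.

\medskip\noindent
{\bf Boundary singular points.}
Let $C_0$ be the limit of the boundaries $\pa M_i$ with their intrinsic
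metrics. The inclusions converge to a surjective $1$-Lipschitz map
$\eta_0:C_0\to N_0$, whose fibers have at most two points. Let $N_0^k$ be
the set of points with exactly $k$ preimages. They are called {\it single}
if $k=1$ and {\it double} if $k=2$. Taking interiors in $N_0$, put
\[
 \ca S^k:=N_0^k\setminus\inte N_0^k .
\]
Thus $\ca S^1$ consists of the single points that are limits of double
points.

Let $x=\eta_0(p)$ be single. We shall see that the differential
$d\eta_0:\Sigma_p(C_0)\to\Sigma_x(N_0)$ exists, and that its fibers are the
orbits of an isometric involution $f_*$ of $\Sigma_p(C_0)$, possibly the
identity. Let $\ca F_x$ be the image of the fixed point set of $f_*$.
A point of $\inte N_0^1$ with $f_*\ne\id$ is a {\it cusp}, and $\ca C$
denotes the set of cusps. The central result is the following.

\begin{thm}\label{thm:main}
Let $x=\eta_0(p)\in\ca S^1$. Then
\begin{enumerate}
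\item $f_*\neq\id\,;$
\item $\Sigma_x(N)$ equals $\Sigma_x(N_0)$ and is isometric to
$\Sigma_p(C_0)/f_*$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:ext}
The set $\ca S^1\cup\ca C$ is closed, and at each of its points $x$ we have
$\Sigma_x(\ca S^1\cup\ca C)\subset\ca F_x$.
\end{thm}

\medskip\noindent
{\bf Hausdorff dimensions.}
For the last two theorems, assume that the diameters of $M_i$ are bounded
and that the inradii $\sup_{z\in M_i}|z,\pa M_i|$ stay away from $0$.
Then $m=\dim N$. Let $N_0^{\rm sing}$ be the set of $x\in N_0$ for which
$\Sigma_x(N_0)^{\rm int}$ is not the unit sphere $\mathbb S^{m-2}$, and
$\inte N_0$ the set of $x\in N_0$ for which it has no boundary. The subsets
of $\ca S^1$ and $\ca C$ where $\dim\ca F_x=k$ are written $\ca S^1(k)$ and
$\ca C(k)$.

\begin{thm}\label{thm:dim}
The following estimates hold$:$
\begin{enumerate}
\item $\dim_H N_0^{\rm sing}\le m-2$ and $\dim_H(\ca S^1\cup\ca C)\le m-2\,;$
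\item $\dim_H(\ca S^1(k)\cup\ca C(k))\le k+1$ for $0\le k\le m-3\,;$
\item $\dim_H(N_0^{\rm sing}\cap\inte N_0)\le m-3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:S2}
We have $\dim_H\ca S^2\ge m-2$ whenever $\inte N_0^2\ne\emptyset$.
\end{thm}

\medskip\noindent
{\bf Basic strategy.}
The only earlier proofs of Theorems \ref{thm:main} and \ref{thm:ext} known
to us are those in \cite[Sections 7 and 8]{YZ1}. They develop a geometry of
almost parallel domains in $N_0$, and rely on Perelman's stability theorem,
extremal subsets, a splitting theorem for spaces with boundary, and the
structure theory of \cite{YZ0}. We use none of these. Our proof of
Theorem \ref{thm:main} has three steps.
\begin{itemize}
\item In any blow-up centered at double points, the map $\eta_0$ becomes the
quotient map of an isometric involution (Section \ref{sec:alex}).
\item A nontrivial involution halves the volume, so it cannot be close to
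the identity (Lemma \ref{lem:small}).
\item Hence, if $\eta_0$ is nearly isometric over a small ball around a
double point, the same holds over the ball of half the radius, with the same
relative error (Lemma \ref{lem:step}). Iteration makes the two preimages of
the center coincide, which is absurd. So there is no double point near a
single point with $f_*=\id$.
\end{itemize}
Apart from the foundations of Alexandrov geometry, the proofs of Theorems
\ref{thm:alex}--\ref{thm:ext} use only Wong's extension and the continuity
of volume. No result of \cite{YZ0,YZ1,YZ2} is assumed.

Several ingredients are not new. The framework is that of Yamaguchi and
Zhang. The statements of Section \ref{sec:basic} are essentially in
\cite{YZ0,YZ1}, and Proposition \ref{prop:quot} is a version of the quotient
theorem of \cite{YZ0}; we prove them directly. Rescaling by the distance to
a second sheet, as in Lemma \ref{lem:single}, occurs in
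\cite[Section 7]{YZ1}, and Section \ref{sec:dim} follows the plan of
\cite[Section 9]{YZ1}. The absence of small groups of isometries is well
known; see Harvey \cite[Proposition 4.1]{H} and Pan and Rong
\cite[Theorem 0.8]{PR}. Cheeger and Colding \cite[Section 4]{CC} used it to
compare displacements at different scales. What we add is that this method
applies to $\eta_0$, although in general no isometry of $C_0$ exchanges the
points of its fibers.

Section \ref{sec:prelim} lists the results we quote.
In Section \ref{sec:basic} we isolate two inequalities that survive all
limits, and construct $d\eta_0$. Theorem \ref{thm:alex} is proved in
Section \ref{sec:alex}, Theorems \ref{thm:main} and \ref{thm:ext} in
Section \ref{sec:sing}, and Theorems \ref{thm:dim} and \ref{thm:S2} in
Section \ref{sec:dim}.

\section{Preliminaries}\label{sec:prelim}

\noindent
{\bf Notations and conventions.}
\begin{itemize}
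\item $|x,y|$ is the distance, $B(x,r)$ the open ball, and $\ca H^k$ the
Hausdorff measure. Points in different components of a disjoint union are
at distance $\infty$.
\item Limits of sequences, and of pointed spaces, are taken along a fixed
nonprincipal ultrafilter. The words ``for large $i$'' refer to it. For
Alexandrov spaces with uniform bounds on curvature and dimension, such a
limit is a subsequential Gromov--Hausdorff limit.
\item A $0$-dimensional space with curvature $\ge1$ is either one point,
which has boundary, or two points at distance $\pi$, also for the intrinsic
metric. A set of negative dimension is empty.
\end{itemize}

We shall use an elementary fact. Suppose that a map $g$ between metric
spaces satisfies
\begin{equation}\label{eq:pointwise}
 \limsup_{q\to p}\frac{|g(p),g(q)|}{|p,q|}\le1\quad\text{at every point $p$.}
\end{equation}
Then $g$ does not increase the lengths of curves. Indeed, for a
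$1$-Lipschitz curve $c$ on $[a,b]$ and $\e>0$, the largest $t$ with
$|g(c(a)),g(c(t))|\le(1+\e)(t-a)$ must be $b$.

\subsection{Alexandrov spaces}
Our references are \cite{BGP,BBI}. Alexandrov spaces are complete, geodesic
and finite-dimensional, and hence proper. The tangent cone
$T_x(Z)=K(\Sigma_x(Z))$ is the limit of $(\frac1rZ,x)$ as $r\to0$. We write
$\uparrow_x^y$ for the direction of a shortest path from $x$ to $y$. For
$A\subset Z$, the set $\Sigma_x(A)$ consists of the limits of
$\uparrow_x^{y_i}$ with $y_i\in A\setminus\{x\}$ and $y_i\to x$.

On $T_x(Z)$ put $\la v,w\ra=|v||w|\cos\angle(v,w)$. Two directions
$\xi,\xi'$ are {\it opposite} if their angle is $\pi$. In this case
$\la w,\xi\ra+\la w,\xi'\ra=0$ for all $w$, so a direction has at most one
opposite. Shortest paths with the same initial direction coincide as long
as both are defined. A cone $K(\Sigma)$ has curvature $\ge0$ exactly when
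$\Sigma$ has curvature $\ge1$. The quotient by a finite group of isometries
has the same dimension and lower curvature bound. We use Toponogov's
comparison, the splitting theorem and the Bishop--Gromov inequality freely.

\begin{thm}[{\cite[Theorem 10.8]{BGP}}, cf.\ {\cite[Theorem 1.3]{DG}}]
\label{thm:vol}
If $k$-dimensional Alexandrov spaces $(Z_i,o_i)$ with a common lower
curvature bound converge to $(Z,o)$, then
$\ca H^k(B(o_i,1))\to\ca H^k(B(o,1))$.
\end{thm}

The next result is needed only for Theorem \ref{thm:dim}.

\begin{thm}[{\cite[Section 10]{BGP}}, cf.\ \cite{LN}]\label{thm:strata}
Let $Z^{(j)}$ be the set of points of an Alexandrov space $Z$ whose tangent
cone does not split off $\R^{j+1}$. Then $\dim_HZ^{(j)}\le j$.
\end{thm}

\subsection{Warped collars}\label{ssec:collar}
Let $I$ be an interval, $\phi$ a positive continuous function on $I$, and
$Z$ a geodesic space. In the warped product $I\times_\phi Z$, a curve
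$(t,c)$ has length $\int(\dot t^2+\phi(t)^2|\dot c|^2)^{1/2}$. This depends
on $c$ only through its speed. Hence the $Z$-component of a shortest path
runs along a shortest path, and
\begin{equation}\label{eq:warp}
 |(s,p),(t,q)|_{I\times_\phi Z}=|(s,0),(t,|p,q|)|_{I\times_\phi\R}.
\end{equation}

Fix a smooth nonincreasing function $\phi:[0,t_0]\to(0,1]$ with $\phi(0)=1$,
$\phi'(0)\le-\lambda$ and $\phi'(t_0)=0$.

\begin{thm}[\cite{W}, \cite{Kos}]\label{thm:wong}
If $M$ is complete and satisfies \eqref{eq:curv}, then
\[
 \tilde M:=M\cup_{\pa M=\{0\}\times\pa M}([0,t_0]\times_\phi\pa M)
\]
is an Alexandrov space with a lower curvature bound depending only on
$\kappa$, $\nu$ and $\phi$.
\end{thm}

Wong also assumes an upper bound for $\Pi_{\pa M}$, which is superfluous
here, as noted in \cite{YZ1}. The curvature of the collar is bounded below
in terms of $\nu$ and $\phi$, and its far end is totally geodesic. The two
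second fundamental forms along $\pa M$ have nonnegative sum, which is the
hypothesis of Kosovski\u{\i}'s gluing theorem \cite{Kos}.

Projecting a shortest path of $\tilde M$ to $M$ gives, for $x,y\in M$,
\begin{equation}\label{eq:bilip}
 \phi(\min\{|x,y|_{\tilde M},t_0\})\,|x,y|_M\le|x,y|_{\tilde M}\le|x,y|_M .
\end{equation}

\section{Basic structure of limit spaces}\label{sec:basic}

\subsection{Collared spaces}
We treat the limit space and all its blow-ups at once.

\begin{defn}\label{defn:collared}
A {\it collared space} consists of an Alexandrov space $Y$, a closed subset
$X$, and a $1$-Lipschitz map
\[
 \eta:C=I\times_\phi C_0\to Y .
\]
Here $C_0$ is a disjoint union of Alexandrov spaces with a common lower
curvature bound, $I$ is $[0,t_0]$ or $[0,\infty)$, and $\phi$ is continuous
with $\phi(0)=1$ and $\inf\phi>0$. Put $\eta_0:=\eta(0,\cdot)$ and
$X_0:=\eta_0(C_0)$. We require that $X_0\subset X$, that $Y=X\cup\eta(C)$,
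and that
\begin{align}
 |\eta(t,p),z|&\ge t+|z,X_0|\qquad\text{for all $z\in X$},\label{eq:C1}\\
 |\eta(s,p),\eta(t,q)|&\ge\min\{|(s,p),(t,q)|_C,\ s+t\}.\label{eq:C2}
\end{align}
The space is {\it cylindrical} if $I=[0,\infty)$, $\phi\equiv1$, and $Y$ and
$C_0$ have curvature $\ge0$.
\end{defn}

The pair $(\tilde M,M)$ is a collared space with $C_0=\pa M$. Both
inequalities hold because a path can leave the collar only through $\pa M$.

\begin{lem}\label{lem:basic}
Every collared space has the following properties.
\begin{enumerate}
\item $|\eta(t,p),X|=t$, and $\eta$ maps $\{t>0\}$ bijectively and locally
isometrically onto $Y\setminus X$. In particular, every component of $C_0$
has dimension $\dim Y-1$.
\item $\eta_0$ is proper. In particular, $X_0$ is closed.
\item Let $\xi_p$ be the initial direction of the shortest path
$t\mapsto\eta(t,p)$. If $p\neq q$ and $\eta_0(p)=\eta_0(q)$, then
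$|\eta(t,p),\eta(t,q)|=2t$ for small $t$, so $\xi_p$ and $\xi_q$ are
opposite. Hence the fibers of $\eta_0$ have at most two points.
\item In the cylindrical case, $X$ is convex in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equality follows from \eqref{eq:C1}, and injectivity from
\eqref{eq:C2}. Two points of $B(\eta(t,p),t/2)$ have heights greater than
$t/2$ and distance less than $t$. By \eqref{eq:C2}, their preimages are at
the same distance.

(2) If $\eta_0(p_i)$ is bounded and $t>0$ is fixed, then $\eta(t,p_i)$
converges in $Y\setminus X$. So $p_i$ converges by (1).

(3) For small $t$ we have $|(t,p),(t,q)|\ge|p,q|\inf\phi\ge2t$, and
\eqref{eq:C2} applies.

(4) By (1), the function $|\cdot,X|$ is affine along any shortest path in
$Y\setminus X$. It therefore cannot tend to $0$ at both ends of such a path.
\end{proof}

As before, a point of $X_0$ is single or double according to the number of
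its preimages.

\medskip\noindent
{\bf Limits and blow-ups.}
We take limits of collared spaces $(Y_i,X_i,\eta_i)$ with base points
$y_i\in X_i$ in two situations. In both, $Y$ and $X$ are the pointed limits.
The space $C_0$ consists of {\it all} sequences $p_i$ for which
$|\eta_i(0,p_i),y_i|$ is bounded, with the distance
$\lim|p_i,q_i|\in[0,\infty]$; sequences at distance $0$ are identified. The
component of $C_0$ containing $(p_i)$ is the pointed limit based at $p_i$,
so it is an Alexandrov space. We put $\eta=\lim\eta_i$. Then $X_0$ is the
limit of the sets $(X_i)_0$, and by \eqref{eq:warp} the conditions of
Definition \ref{defn:collared} pass to the limit.

The first situation is the sequence $(\tilde M_i,M_i)$. Its limit is the
{\it extension} of $N$, and provides the map $\eta_0:C_0\to N_0$ of the
introduction. We set $m:=\dim Y$. By \eqref{eq:bilip} we may identify
$(N,N_0)$ with $(X,X_0)$. The metrics of $N$ and $Y$ are bi-Lipschitz
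equivalent on this set, and their ratio tends to $1$ uniformly at small
distances. So they have the same rescaling limits. We measure distances in
$Y$ unless we say otherwise.

The second is the sequence $(\frac1{r_i}Y,y_i)$ for a fixed collared space,
where $y_i\in X_0$ and $r_i\to0$. Its limit is the {\it blow-up at
$(y_i,r_i)$}, and we mark its parts with a superscript $\infty$. It is
cylindrical, because $\phi(r_it)\to1$ locally uniformly in $t$.

\subsection{The differential of the gluing map}

\begin{prop}\label{prop:diff}
In any collared space, every $p\in C_0$ satisfies
\begin{equation}\label{eq:ratio}
 \lim_{q\to p}\frac{|\eta_0(p),\eta_0(q)|}{|p,q|}=1 .
\end{equation}
For $x\in X_0$, the blow-up at $(x,r_i)$ is given by a map
\[
 d\eta:[0,\infty)\times\bigsqcup_{p\in\eta_0^{-1}(x)}T_p(C_0)\to T_x(Y)
\]
that commutes with dilations and does not depend on $r_i$. If
$v\in T_p(C_0)$ and $w=d\eta(t,v)$, then
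\begin{equation}\label{eq:norm}
 \la w,\xi_p\ra=t,\qquad |w|^2=t^2+|v|^2 .
\end{equation}
\end{prop}

\begin{proof}
Fix $r_i$. Then $Y^\infty=T_x(Y)$, and $T_p(C_0)$ is a component of
$C_0^\infty$ whose vertex $o_p$ satisfies $\eta^\infty(s,o_p)=s\xi_p$.
Let $w=\eta^\infty(t,v)$ with $t>0$. By \eqref{eq:C2}, whenever
$4st\ge|v|^2$ we have
\[
 (s-t)^2+|v|^2=|w,s\xi_p|^2=s^2-2s\la w,\xi_p\ra+|w|^2 .
\]
Comparing coefficients in $s$ gives \eqref{eq:norm}. The case $t=0$ follows
by continuity.

If $q_i\to p$, the choice $r_i=|p,q_i|$ yields \eqref{eq:ratio}.
Now let $r_i$ be arbitrary and $|\eta_0(q_i),x|=O(r_i)$. By properness,
$q_i$ tends to some $p\in\eta_0^{-1}(x)$, and $|p,q_i|=O(r_i)$ by
\eqref{eq:ratio}. So $C_0^\infty$ has no further components. The map
$\eta^\infty$ is $1$-Lipschitz and preserves norms. Hence it takes rays from
a vertex to rays from the vertex, that is, it commutes with dilations.

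It remains to prove independence of $r_i$. Let $u=(t,v)$ be a unit vector
with $t>0$ and $v\in T_p(C_0)$, such that $w=\eta^\infty(u)$ is the direction
of a shortest path $\gamma$ from $x$. Such $u$ are dense among the unit
vectors, by Lemma \ref{lem:basic}(1) for the blow-up. Fix a positive
$s\in I$. Since $\la w,\xi_p\ra>0$, we have $|\gamma(r),\eta(s,p)|<s$ for
small $r>0$. By Lemma \ref{lem:basic}(1) and \eqref{eq:C2}, this part of
$\gamma$ lifts to a shortest path $\tilde\gamma$ in $B((s,p),s)\subset C$.
It starts at height $0$, and therefore at $(0,p)$. Its $C_0$-component is
constant or runs along a shortest path, with direction $\theta$ say.
For any choice of $r_i$, the points $\tilde\gamma(r_i)$ converge in the
blow-up to a preimage of $w$ of the form $(t',a\theta)$ with $a\ge0$.
By \eqref{eq:norm}, $w$ determines $t'$ and $a$. So this preimage is always
$u$.
\end{proof}

Write $d\eta_0=d\eta(0,\cdot)$. The limits of $X_0$ and $X$ in this blow-up
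are
\[
 T_x(X_0):=\text{the image of $d\eta_0$},\qquad
 T_x(X):=T_x(Y)\setminus d\eta(\{t>0\}).
\]
They are cones independent of $r_i$, so their unit spheres are
$\Sigma_x(X_0)$ and $\Sigma_x(X)$.

\section{Infinitesimal Alexandrov structure}\label{sec:alex}

\subsection{Thin points}
Following \cite{YZ2}, we call $x\in X_0$ {\it thin} if $T_x(X)=T_x(X_0)$.

\begin{lem}\label{lem:thin}
For each collared space there is a constant $L$, equal to $0$ in the
cylindrical case, such that the following are equivalent for $x\in X_0$$:$
\begin{enumerate}
\item $x$ is thin$\,;$
\item for each $w\in T_x(Y)$ there is $p\in\eta_0^{-1}(x)$ with
$\la w,\xi_p\ra\ge0\,;$
\item $|z,X_0|\le L|z,x|^2$ for all $z\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x$ is thin, then $d\eta$ is surjective, and \eqref{eq:norm} gives (2).
Clearly (3) implies (1).

Assume (2). Fix a positive $s\in I$ and a lower curvature bound
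$\tilde\kappa\le0$ for $Y$. Let $h(\ell)$ be the hypotenuse of the right
triangle with legs $s$ and $\ell$ in the plane of curvature $\tilde\kappa$.
Then $h(\ell)\le s+L\ell^2$ for some $L=L(s,\tilde\kappa)$. Given
$z\in X\setminus\{x\}$, choose $p$ with $\angle(\uparrow_x^z,\xi_p)\le\pi/2$.
By \eqref{eq:C1} and hinge comparison,
\[
 s+|z,X_0|\le|\eta(s,p),z|\le s+L|z,x|^2 .
\]
In the cylindrical case we may take $L=1/(2s)$ and let $s\to\infty$.
\end{proof}

\begin{cor}\label{cor:thin}
In any collared space, the following hold.
\begin{enumerate}
\item The thin points form a closed set that contains all double points.
\item If the points $y_i$ are thin, then $X^\infty=X_0^\infty$ in every
blow-up at $(y_i,r_i)$.
\item If $x$ is thin and $p\in\eta_0^{-1}(x)$, then
$T_x(X)=\{w\,|\,\la w,\xi_p\ra=0\}$.
\end{enumerate}
\end{cor}

\begin{proof}
A double point satisfies Lemma \ref{lem:thin}(2), as its two directions
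$\xi_p$ are opposite. Closedness and (2) follow from
Lemma \ref{lem:thin}(3). At a thin point, every $w$ is of the form
$d\eta(t,v)$, and $\la w,\xi_p\ra=\pm t$ by \eqref{eq:norm} and
Lemma \ref{lem:basic}(3). This proves (3).
\end{proof}

\subsection{Isometric involutions}
Let $f:C_0\to C_0$ exchange the two preimages of each double point and fix
all other points. In general $f$ is not even continuous.

\begin{prop}\label{prop:quot}
In a cylindrical collared space with $X=X_0$, the map $f$ is an isometry,
and
\begin{equation}\label{eq:quot}
 |\eta_0(p),\eta_0(q)|=\min\{|p,q|,\ |p,f(q)|\}\qquad(p,q\in C_0).
\end{equation}
\end{prop}

\begin{proof}
Every point of $X$ is thin. For $t>0$, let $\gamma$ be a shortest path from
$\eta(t,p)$ to $x=\eta_0(q)$, and let $z$ be its first point in $X$. Up to
$z$, the path lifts to a shortest path of the product $C$. Its height
decreases linearly, so the backward direction of $\gamma$ at $z$ is not in
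$T_z(X)$. If $z\ne x$, the forward direction is in $T_z(X)$, because $X$ is
convex. These directions are opposite, which contradicts
Corollary \ref{cor:thin}(3). Hence $z=x$, and the lift ends at $(0,q)$ or
$(0,f(q))$. Letting $t\to0$ gives the inequality $\ge$ in \eqref{eq:quot}.
The reverse inequality holds because $\eta_0$ is $1$-Lipschitz.

We claim that $|f(p),f(q)|=|p,q|$ for all $q$ near a given $p$. If
$f(p)=p$, both sides equal $|\eta_0(q),\eta_0(p)|$ by \eqref{eq:quot}.
Otherwise take $q$ so close to $p$ that $|p,q|<|f(p),q|$. Applying
\eqref{eq:quot} to $(q,p)$ and to $(f(p),q)$, we get
\[
 |p,q|=|\eta_0(p),\eta_0(q)|=\min\{|f(p),q|,\ |f(p),f(q)|\},
\]
and the claim follows. By \eqref{eq:pointwise}, $f$ is $1$-Lipschitz.
Being an involution, it is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alex}]
Consider the extension of $N$. By \eqref{eq:C1}, $X\setminus X_0$ is open in
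$Y$, so $T_x(N)=T_x(Y)$ at its points. Let $x=\eta_0(p)\in X_0$. By
Section \ref{sec:basic}, the rescaling limits of $N$ and $N_0$ at $x$ exist
and are the cones $T_x(X)$ and $T_x(X_0)$. The first is convex in $T_x(Y)$
by Lemma \ref{lem:basic}(4), so $\Sigma_x(N)$ has curvature $\ge1$. There
are three cases.

\smallskip\noindent
Case a) {\it $x$ is double.} Then $x$ is thin, and
Proposition \ref{prop:quot} applies to the blow-up. The involution exchanges
the vertices of the two components of $C_0^\infty$, and hence the
components. By \eqref{eq:quot}, $d\eta_0$ is an isometry from
$\Sigma_p(C_0)$ onto $\Sigma_x(N_0)=\Sigma_x(N)$.

\smallskip\noindent
Case b) {\it $x$ is single and thin.} Now the involution of
Proposition \ref{prop:quot} acts on $T_p(C_0)$ and fixes the vertex. This is
$f_*$, and \eqref{eq:quot} shows that $\Sigma_x(N)=\Sigma_x(N_0)$ is
isometric to $\Sigma_p(C_0)/f_*$.

\smallskip\noindent
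Case c) {\it $x$ is not thin.} Then $x$ is single. The set
$T_x(X)\setminus T_x(X_0)$ is nonempty and open in $T_x(Y)$, so
$\dim\Sigma_x(N)=m-1$. By Lemma \ref{lem:thin} with $L=0$, the blow-up has
no thin point, and hence no double point. So
$d\eta_0:\Sigma_p(C_0)\to\Sigma_x(N_0)$ is a homeomorphism, and $f_*=\id$.
By \eqref{eq:ratio} for the blow-up, this map and its inverse satisfy
\eqref{eq:pointwise}. Thus $\Sigma_x(N_0)^{\rm int}$ is isometric to
$\Sigma_p(C_0)$.

\smallskip
Since $\Sigma_p(C_0)$ has curvature $\ge1$ and dimension $m-2$, the theorem
follows in each case.
\end{proof}

\section{Infinitesimal structure at $\ca S^1\cup\ca C$}\label{sec:sing}

From now on we work in the extension of $N$. Let $\ca R$ be the set of
single points with $f_*=\id$. By Case c), it contains every point of $X_0$
that is not thin. By Cases a) and b), a thin point lies in $\ca R$ exactly
when $d\eta_0$ preserves distances on the whole of $C_0^\infty$. We reduce
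Theorem \ref{thm:main} to the following.

\begin{thm}\label{thm:open}
$\ca R$ is open in $X_0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:open}]
A point $x\in\ca S^1$ is a limit of double points. Hence $x\notin\ca R$,
which is (1). Also $x$ is thin by Corollary \ref{cor:thin}(1), so Case b)
gives (2).
\end{proof}

\subsection{Small involutions}
The next lemma is of a known type (cf.\ \cite{H,PR}), and we include its
proof.

\begin{lem}\label{lem:small}
Given $k$ and $v>0$, there is $\e=\e(k,v)>0$ with the following property.
Let $Z$ be a $k$-dimensional Alexandrov space with curvature $\ge0$ and
$\ca H^k(B(o,1))\ge v$. If an isometric involution $f$ of $Z$ moves each
point of $B(o,1)$ by at most $\e$, then $f=\id$.
\end{lem}

\begin{proof}
First, the fixed point set $F$ of an isometry $f\ne\id$ has measure zero.
Otherwise it has a density point $z$ for the doubling measure $\ca H^k$.
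Every shortest path $\gamma$ from $z$ then satisfies $|\gamma(r),F|=o(r)$,
and hence $|\gamma(r),f(\gamma(r))|=o(r)$. So $\gamma$ and $f\circ\gamma$
have the same direction and coincide, which gives $f=\id$.

Now suppose that $(Z_i,o_i,f_i)$ are counterexamples with $\e_i\to0$. Let
$B_i=B(o_i,1)$, and let $B_i'$ be its image in $Z_i/f_i$, which is again a
unit ball. The projection $B_i\to B_i'$ changes distances by at most $\e_i$.
So the limits of $Z_i$ and $Z_i/f_i$ have isometric unit balls. By
Theorem \ref{thm:vol}, $\ca H^k(B_i)$ and $\ca H^k(B_i')$ have the same
finite limit $V\ge v$. On the other hand, off a null set the projection
$Z_i\to Z_i/f_i$ is a locally isometric double covering. Hence
\[
 2\ca H^k(B_i')=\ca H^k(B_i\cup f_i(B_i))
 \le\ca H^k(B(o_i,1+\e_i))\le(1+\e_i)^k\,\ca H^k(B_i).
\]
This gives $2V\le V$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:open}}
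We measure the distortion of $\eta_0$ over the ball $B(y,r)$ by
\[
 \delta(y,r):=\frac1r\sup\bigl\{|a,b|-|\eta_0(a),\eta_0(b)|\ \big|\
 a,b\in\eta_0^{-1}(B(y,r))\bigr\}\in[0,\infty].
\]
Suppose that $\eta_0^\infty$ preserves distances in the blow-up at
$(y_i,r_i)$. Then
\begin{equation}\label{eq:zero}
 \lim\delta(y_i,Rr_i)=0\qquad\text{for every $R>0$},
\end{equation}
because any sequences $a_i,b_i\in\eta_0^{-1}(B(y_i,Rr_i))$ define points of
$C_0^\infty$.

Fix $x\in X_0$. The set $\eta_0^{-1}(B(x,1))$ has compact closure. By the
Bishop--Gromov inequality, there is $v>0$ such that
$\ca H^{m-1}(B(q,r))\ge vr^{m-1}$ for all $q$ in this set and all $r\le1$.
Let $\e=\e(m-1,v)$ be as in Lemma \ref{lem:small}.

\begin{lem}\label{lem:step}
Let $y_i\in B(x,1)$ be thin, let $r_i\to0$, and suppose that
$\delta(y_i,r_i)\le\e$. Then $\eta_0^\infty$ preserves distances in the
blow-up at $(y_i,r_i)$.

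Consequently, there is $\rho\in(0,1)$ such that, for all thin $y\in B(x,1)$
and all $r\le\rho$,
\begin{equation}\label{eq:step}
 \delta(y,r)\le\e\quad\Longrightarrow\quad\delta(y,r/2)\le\e .
\end{equation}
\end{lem}

\begin{proof}
By Corollary \ref{cor:thin}(2) and Proposition \ref{prop:quot},
$\eta_0^\infty$ is the quotient map of an isometric involution $f$ of
$C_0^\infty$. Let $o\in C_0^\infty$ be a limit of preimages of $y_i$, and let
$Z$ be its component. By Theorem \ref{thm:vol}, $\ca H^{m-1}(B(o,1))\ge v$,
and in particular $\dim Z=m-1$.

Let $a\in B(o,1)$. The points $a$ and $f(a)$ have the same image, and both
are limits of points of $\eta_0^{-1}(B(y_i,r_i))$. The hypothesis therefore
gives $|a,f(a)|\le\e$. So $f$ preserves $Z$, and $f|_Z=\id$ by
Lemma \ref{lem:small}. Since the left side of \eqref{eq:quot} is always
finite, $C_0^\infty=Z\cup f(Z)=Z$. Now \eqref{eq:quot} gives the first
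assertion.

If no $\rho$ existed, there would be thin points $y_i\in B(x,1)$ and
$r_i\to0$ with $\delta(y_i,r_i)\le\e<\delta(y_i,r_i/2)$. This contradicts
the first assertion and \eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
The points that are not thin form an open subset of $X_0$ contained in
$\ca R$. So let $x\in\ca R$ be thin. It suffices to show that all thin
points near $x$ lie in $\ca R$.

By \eqref{eq:zero}, there is $r\le\rho$ with $\delta(x,2r)\le\e/2$. Let
$y\in B(x,r)$ be thin. As $B(y,r)\subset B(x,2r)$, we have
$\delta(y,r)\le\e$. By \eqref{eq:step}, $\delta(y,2^{-i}r)\le\e$ for all
$i$. Lemma \ref{lem:step}, with $y_i=y$ and $r_i=2^{-i}r$, now shows that
the differential $d\eta_0$ at $y$ preserves distances. Thus $y\in\ca R$.
\end{proof}

\subsection{Directions of $\ca S^1\cup\ca C$}

\begin{lem}\label{lem:single}
Let $y_i\ne x$ be single thin points with $y_i\to x$ and
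$\uparrow_x^{y_i}\to w$. Then $w$ has only one preimage under $d\eta_0$.
In particular, $x$ is single and $w\in\ca F_x$.
\end{lem}

\begin{proof}
Put $r_i=|x,y_i|$ and $q_i=\eta_0^{-1}(y_i)$. In the blow-up at $(x,r_i)$,
the points $q_i$ converge to a preimage $a$ of $w$. Suppose that $w$ has a
second preimage $a'$, and fix $0<c<|a,a'|$. By properness, the function
$|\eta_0(\cdot),y_i|$ attains a minimum $s_i$ on
\[
 A_i:=\{q\in C_0\,|\,|q,q_i|\ge cr_i\},
\]
say at $q_i'$. We have $s_i>0$ because $y_i$ is single, and $s_i/r_i\to0$
because $a'$ is a limit of points of $A_i$. Hence $q_i'$ converges to a
preimage of $w$ other than $a$, that is, to $a'$. In particular,
$\lim|q_i,q_i'|/r_i>c$.

Now blow up at $(y_i,s_i)$. Since $y_i$ is thin, \eqref{eq:quot} holds
there. So the base point has a preimage at distance $1$ from $\lim q_i'$.
In other words, there are $q_i''\in C_0$ with
\[
 |q_i',q_i''|=O(s_i)=o(r_i),\qquad|\eta_0(q_i''),y_i|=o(s_i).
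\]
The first relation gives $q_i''\in A_i$ for large $i$. The second then
contradicts the minimality of $s_i$.

The last assertion follows, since at a double point every direction of
$\Sigma_x(X_0)$ has two preimages by Case a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $\ca T$ be the set of single thin points. It is closed by
Corollary \ref{cor:thin}(1) and Lemma \ref{lem:single}. By
Theorem \ref{thm:main} and Case c), $\ca S^1\cup\ca C=\ca T\setminus\ca R$,
and this set is closed by Theorem \ref{thm:open}. Finally,
$\Sigma_x(\ca T)\subset\ca F_x$ by Lemma \ref{lem:single}.
\end{proof}

\section{Hausdorff dimensions of the singular sets}\label{sec:dim}

Here $N$ is compact and $N\ne N_0$. Since $N\setminus N_0$ is open in $Y$,
we have $\dim N=m$.

\begin{lem}\label{lem:line}
Let $x=\eta_0(p)$ be single and thin. If $w\in\Sigma_x(Y)$ has an opposite
direction $w'$, then $w\in\ca F_x$.
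\end{lem}

\begin{proof}
The numbers $\la w,\xi_p\ra$ and $\la w',\xi_p\ra$ have sum zero, and are
nonnegative by Lemma \ref{lem:thin}(2). So $w,w'\in\Sigma_x(X_0)$ by
Corollary \ref{cor:thin}(3). Since $d\eta_0$ is $1$-Lipschitz, every preimage
of $w$ is opposite to a fixed preimage of $w'$. Hence $w$ has only one
preimage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $x=\eta_0(p)\in\ca S^1\cup\ca C$, and suppose that $T_x(Y)$ splits off
$\R^j$. By Lemma \ref{lem:line}, $\ca F_x$ contains $\mathbb S^{j-1}$. Hence
$\ca S^1(k)\cup\ca C(k)\subset Y^{(k+1)}$, and Theorem \ref{thm:strata}
gives (2).

By \eqref{eq:quot}, this $\R^j$ lifts isometrically to a flat through the
vertex of $T_p(C_0)$ that is fixed pointwise by $f_*$. The splitting theorem
gives $T_p(C_0)=\R^j\times K'$ and $f_*=\id\times f'$, where
$\dim K'=m-1-j$ and $f'\ne\id$. Thus $j\le m-2$. If $j=m-2$, then $K'=\R$
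and $T_x(N_0)$ is a half space. Therefore
\[
 \ca S^1\cup\ca C\subset Y^{(m-2)},\qquad
 (\ca S^1\cup\ca C)\cap\inte N_0\subset Y^{(m-3)} .
\]
At any other point $x=\eta_0(p)$ of $N_0$, the space
$\Sigma_x(N_0)^{\rm int}$ is isometric to $\Sigma_p(C_0)$. If
$x\in N_0^{\rm sing}$, then $p\in C_0^{(m-2)}$. If also $x\in\inte N_0$, then
$T_p(C_0)$ is neither $\R^{m-1}$ nor a half space, so $p\in C_0^{(m-3)}$.
As $\eta_0$ is Lipschitz, Theorem \ref{thm:strata} gives (1) and (3).
\end{proof}

\begin{lem}\label{lem:cover}
The set $U:=\inte N_0^2$ is open in $N$, and $\eta_0$ is a double covering
over $U$.
\end{lem}

\begin{proof}
Let $z\in X\setminus X_0$, and let $y\in X_0$ be nearest to $z$. By
\eqref{eq:C1}, a shortest path from $y$ to $z$ lies in $X$. Its direction is
at distance $1$ from $T_y(X_0)$, so $y$ is not thin, and $y\notin U$. Hence
such points $z$ cannot accumulate at a point of $U$.

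Let $x$ be double, with preimages $p$ and $p'$. By properness, it suffices
to show that $\eta_0$ is injective near $p$. Suppose that $q_i\ne q_i'$ both
tend to $p$ and have the same image $y_i$. Fix a small $s>0$. One of the
opposite directions $\xi_{q_i},\xi_{q_i'}$ makes an angle $\le\pi/2$ with a
shortest path from $y_i$ to $\eta(s,p')$. In the limit, the comparison angle
at $x$ between $\eta(s,p)$ and $\eta(s,p')$ is at most $\pi/2$. But it equals
$\pi$ by Lemma \ref{lem:basic}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S2}]
Let $\gamma$ be a shortest path of $N$ from a point of $U$ to a point of
$N\setminus N_0$, and let $x$ be its first point outside $U$. Then $x$ is
thin and is an interior point of $\gamma$. The part of $\gamma$ before $x$
has two lifts to $C_0$. By \eqref{eq:ratio} and \eqref{eq:pointwise}, they
have the same length as this part. So they are shortest paths, and end in
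$\eta_0^{-1}(x)$.

Suppose that both end at the same point $p$. Their directions at $p$ are
distinct and have the same image $w$. If $x$ is double, this contradicts
Case a). If $x$ is single, it contradicts Lemma \ref{lem:line}: in a blow-up
at $x$ the path $\gamma$ becomes a line, so $w$ has an opposite. Hence the
lifts end at different points. Thus $x\in\ca S^2$, and both preimages of $x$
lie in the closure of $\tilde U:=\eta_0^{-1}(U)$.

By Theorem \ref{thm:ext}, some ball $B(x,3r)$ misses $\ca S^1$. Since $x$ is
a limit of single points, one of its preimages, say $p$, lies in the closure
of $\tilde V:=\eta_0^{-1}(\inte N_0^1)$. Fix $a\in\tilde U\cap B(p,r)$, and
put $W=\tilde V\cap B(p,r)$. For $b\in W$, a shortest path from $a$ to $b$
cannot stay in the union of the disjoint open sets $\tilde U$ and
$\tilde V$. So it contains a point $e(b)$ of $E:=\eta_0^{-1}(\ca S^2)$. The
distances $|a,e(b)|$ are bounded away from $0$. By the monotonicity of
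comparison angles at $a$, there is a constant $L'$ with
\[
 |b,b'|\le L'\,|e(b),e(b')|+\bigl||a,b|-|a,b'|\bigr|\qquad(b,b'\in W).
\]
Thus the nonempty open set $W$ is a Lipschitz image of a subset of
$E\times\R$, and $m-1\le\dim_HE+1$.

Finally, by \eqref{eq:ratio}, $C_0$ is covered by the sets
\[
 \bigl\{q\ \big|\ |\eta_0(q),\eta_0(q')|\ge\tfrac12|q,q'|
 \text{ for all }q'\in B(q,1/j)\bigr\},\qquad j=1,2,\dots
\]
The map $\eta_0$ is locally bi-Lipschitz on each of them, so it preserves
Hausdorff dimension. Hence $\dim_H\ca S^2=\dim_HE\ge m-2$.
\end{proof}

\end{document}
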